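\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\hu}{\widehat{u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Gossip PCA Error Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gossip PCA estimates the leading eigenvector of a symmetric matrix by running the power method with a fresh random sparsification at each step and averaging the normalized iterates. Korada, Montanari and Oh bounded its error through the stationary measure of a Markov chain on projective space.

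We give a one-page proof that needs only an induction, a geometric series and the orthogonality of martingale increments. It uses weaker hypotheses, removes the logarithmic factor, and identifies the contribution of the starting point. The original bound follows, with its constants, whenever the ratio of the two largest eigenvalue moduli is at most $0.998$, and for every ratio once the number of iterations passes an explicit threshold. Some such restriction is necessary: the statement as printed is false for very small spectral gaps. Our corrected statement holds on the whole parameter range.
\end{abstract}

\section{Introduction and overview}

Suppose that the rows of a symmetric matrix $M\in\reals^{n\times n}$ are stored at $n$ nodes, which want to find its leading unit eigenvector $u$. Multiplying a vector by $M$ takes about $n^2$ messages. A sparse random matrix $S$ with $\E S=M$ and $\|S-M\|_2\le\theta\|M\|_2$ is much cheaper to apply \cite{AM}, but its leading eigenvector is only guaranteed to be within distance of order $\theta$ from $u$. (We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ for the operator norm and $v^*$ for the transpose.)

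Korada, Montanari and Oh \cite{KMO} proposed to draw a new $S$ in every round and to average the normalized iterates. Let $g$ be the relative spectral gap of $M$. Their main theorem asserts that the output $\hu^{(t)}$ after $t$ rounds satisfies
\begin{equation}\label{eq:KMO}
\|\hu^{(t)}-u\|\;\le\; B\;\equiv\;\frac{18\,\theta}{g\sqrt{t\delta}}+12\Big(\frac{\theta\log(1/\theta)}{g}\Big)^2
\end{equation}
with probability larger than $1-\max(\delta,16/n^2)$. Their proof obtains a stationary measure on projective space from a theorem of Le Page \cite{LePage}. It then establishes a contraction estimate for pairs of trajectories, deduces a mixing rate by coupling, and sums covariances along the chain. Finally, it locates the mean of the stationary measure by expanding products of logarithmically many matrices.

All of these steps can be dropped. Scale $M$ to have norm one, and scale the $s$-th iterate to have the form $u+z_s$ with $z_s\perp u$. Then the algorithm obeys the exact recursion
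\[
z_s=Mz_{s-1}+Pe_s-\ip{u}{e_s}\,z_s\,,
\]
where $P$ projects onto $u^\perp$ and $e_s$ is a martingale increment of size $O(\theta)$. An induction gives $\|z_s\|\le 2\theta/g$, so the last term is quadratic in $\theta$ on every trajectory. Summing the recursion produces both terms of \eqref{eq:KMO}, without the logarithm.

The sum also contains a deterministic term that comes from the starting point. This term is absent from \eqref{eq:KMO}, and it can exceed $B$ when $g$ is very small. Hence \eqref{eq:KMO} cannot be proved for all parameters as printed. We prove it for $\delta\le 500g$ and give counterexamples for $1000g\le\delta\le 1/2$. With the missing term included, we prove a stronger bound for all parameters.

Section \ref{sec:main} states the results, and Section \ref{sec:examples} gives the counterexample and some consequences. Section \ref{sec:related} credits the earlier ideas that we use. The main theorem is proved in Section \ref{sec:proof}, and the arithmetic comparing it with \eqref{eq:KMO} is in Section \ref{sec:technical}.

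\section{Main results}\label{sec:main}

We recall the estimator of \cite{KMO} and then state the guarantee.

\subsection{Algorithm}

Let $M$ be symmetric with eigenvalues $\lambda=\lambda_1>|\lambda_2|\ge\dots\ge|\lambda_n|$, and let $Mu=\lambda u$, $\|u\|=1$. Given a deterministic vector $x^{(0)}$ and random $n\times n$ matrices $S^{(1)},S^{(2)},\dots$, Gossip PCA computes
\[
x^{(s)}=S^{(s)}x^{(s-1)},\qquad
\bar y=\frac1t\sum_{s=1}^t\frac{x^{(s)}}{\|x^{(s)}\|},\qquad
\hu^{(t)}=\frac{\bar y}{\|\bar y\|}\,.
\]

\subsection{Analysis}

Fix $\theta>0$ and put
\[
l_2=|\lambda_2|/\lambda,\qquad g=1-l_2,\qquad \ve=\theta/g,\qquad P=I-uu^*.
\]
We make three assumptions, the first two almost surely for every $s\ge1$.
\begin{itemize}
\item[\sf A1.] $\|S^{(s)}-M\|_2\le\theta\|M\|_2$.
\item[\sf A2.] $\E[S^{(s)}\mid S^{(1)},\dots,S^{(s-1)}]=M$.
\item[\sf A3.] $\|x^{(0)}-u\|\le\ve\le 1/4$.
\end{itemize}
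All three follow from the hypotheses of \cite[Theorem 2.1]{KMO}. That theorem also requires that $\theta\le g^{3/2}/40$, and that the matrices be i.i.d., almost surely invertible, and without a nontrivial almost surely invariant subspace.

The starting point enters through the deterministic vector
\[
b_t=\frac1t\sum_{s=1}^t (M/\lambda)^s\,Px^{(0)},
\]
which we call the \emph{transient}.

\begin{theorem}\label{thm:main}
Assume {\sf A1}--{\sf A3}, and let $t\ge1$ and $\delta\in(0,1]$. Almost surely $\hu^{(t)}$ is well defined and $\ip{u}{\hu^{(t)}}>0$. With probability larger than $1-\delta$,
\begin{equation}\label{eq:main}
\|\hu^{(t)}-u-b_t\|\;\le\;\frac{9\,\ve}{8\sqrt{t\delta}}+8\ve^2 .
\end{equation}
\end{theorem}

In particular, $u$ is always the nearer of $\pm u$ to the output. The transient satisfies
\begin{equation}\label{eq:transient}
\|b_t\|\;\le\;\frac{\|x^{(0)}-u\|}{t}\sum_{s=1}^t l_2^s
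\;\le\;\|x^{(0)}-u\|\,\min\Big\{\frac1{gt},\,\frac1{\sqrt{2gt}}\Big\},
\end{equation}
where the second entry of the minimum comes from Cauchy--Schwarz and $\sum_{s\ge1}l_2^{2s}\le 1/(2g)$. Since $9/8+1/\sqrt2<2$, inequality \eqref{eq:main} implies, with no further condition,
\begin{equation}\label{eq:uniform}
\|\hu^{(t)}-u\|\;\le\;\frac{2\,\theta}{g^{3/2}\sqrt{t\delta}}+8\Big(\frac{\theta}{g}\Big)^2 .
\end{equation}

The theorem bounds the error from below as well as from above. It therefore determines, up to a narrow margin, when the original bound is valid.

\begin{coro}\label{cor:KMO}
In the setting of Theorem \ref{thm:main}, let $\theta\le1/40$.
\begin{itemize}
\item[(a)] If $\|b_t\|\le\frac{15}{16}B$, then \eqref{eq:KMO} holds with probability larger than $1-\delta$. Any one of the following conditions is sufficient:
\[
\text{(i) }\ \delta\le 500g,\qquad
\text{(ii) }\ t\ge\frac{\delta}{(16g)^2},\qquad
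\text{(iii) }\ \|x^{(0)}-u\|\le\frac{20\,\theta}{\sqrt g}.
\]
\item[(b)] If $\|b_t\|>\frac{17}{16}B$, then \eqref{eq:KMO} fails with probability larger than $1-\delta$.
\end{itemize}
\end{coro}

Condition (i) covers every $t$ and $\delta$ when $l_2\le0.998$. Condition (ii) covers, for every gap, the regime $t\ge1/\theta^2$ emphasized in \cite{KMO}.

\section{Examples and applications}\label{sec:examples}

\subsection{The transient cannot be omitted}

An initial error along the second eigenvector survives for about $1/g$ rounds, and averaging over those rounds reduces it only by a constant factor. For small $\theta$, inequality \eqref{eq:KMO} would predict a factor of order $\sqrt{g/\delta}$.

\begin{propo}\label{pro:counter}
Assume {\sf A1} and {\sf A2}. Suppose that $\lambda_2>0$, with unit eigenvector $u_2$, and that $1000g\le\delta\le1$. Let $\theta\le g^{3/2}/40$ be small enough that $\ve\log^2(1/\theta)\le10^{-3}$. For $x^{(0)}=u+\ve u_2$ and $t=\lceil1/g\rceil$, inequality \eqref{eq:KMO} fails with probability larger than $1-\delta$.
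\end{propo}

For a concrete instance, take $n=6$, $\delta=1/2$, $g=1/2000$, $\theta=10^{-10}$ and
\[
M={\rm diag}(1,1-g,\dots,1-g),\qquad S^{(s)}=M+\theta W_s,
\]
with $W_s$ i.i.d.\ and uniform among symmetric matrices of operator norm at most one. Each $S^{(s)}$ has mean $M$, and is invertible because $\theta<1-g$. For fixed nonzero $v,v'$, the variable $\ip{v'}{S^{(s)}v}$ has a density, so no nontrivial subspace is almost surely invariant. Thus every hypothesis of \cite[Theorem 2.1]{KMO} holds. That theorem gives \eqref{eq:KMO} probability larger than $1/2$, whereas at $t=2000$ its probability is smaller than $1/2$.

The discrepancy can be traced to \cite[Section 6.3]{KMO}, where the bound $20\theta^2/(1-l_2)^2$ on a squared norm enters the covariance sum as $20\theta^2/(1-l_2)$. Restoring the square changes $g$ to $g^{3/2}$ in the first term of \eqref{eq:KMO}. The statement repaired in this way follows from \eqref{eq:uniform} for all parameters.

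\subsection{Computation-accuracy tradeoff}

The scaling conclusions of \cite{KMO} concern fixed $g$ and $\delta$, and the correction does not affect them. Suppose, as they do, that $d$ nonzero entries per row give {\sf A1} with $\theta=O(d^{-1/2})$, and let $\chi=td$ be the cost per node. Then \eqref{eq:uniform} gives error $O(\chi^{-1/2}+d^{-1})$. The rate $\chi^{-1/2}$ is thus reached with $d$ of order $\sqrt\chi$, in place of $\sqrt\chi\,(\log\chi)^2$.

\subsection{Extensions}

\emph{Dependent sparsifications.} Assumption {\sf A2} allows the sampling rule to change with time and to depend on earlier rounds, as long as it is conditionally unbiased.

\emph{Exponential tails.} If $d_1,\dots,d_t$ are martingale increments in a Hilbert space with $\|d_k\|\le c$, then $\prob\{\|\sum_k d_k\|\ge r\}\le2\exp(-r^2/(2tc^2))$ \cite[Theorem 3.5]{Pinelis}. Using this instead of Markov's inequality in Section \ref{sec:sum} replaces $1/\sqrt\delta$ by $\sqrt{2\log(2/\delta)}$ in \eqref{eq:main}, with probability at least $1-\delta$. No other statement in this paper depends on that inequality.

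\section{Related Work}\label{sec:related}

The algorithm, the form of the error bound, and the invariance of a neighborhood of $u$ of radius $2\theta/g$ are due to Korada, Montanari and Oh \cite{KMO}. We know of no other proof of their theorem, and of no earlier correction. Greene, Webber, Berkelbach and Weare \cite{Greene} study a related method that sparsifies the iterates, and they also analyze it as a Markov chain.

Hardt and Price \cite[Section 2]{HP} control the power method under bounded adversarial noise through the tangent of the angle to $u$. The induction in Lemma \ref{lem:rec} is a one-vector version of their argument. Dividing the iterate by its component along $u$ is standard in the analysis of Oja's algorithm \cite{AL,HNW,XuLi}. In particular, Huang, Niles-Weed and Ward \cite{HNW} expand this ratio in a recursion that, like ours, leaves a random factor on the new iterate. Their bounds and those of \cite{HP} concern the last iterate.

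Splitting an average of iterates into a transient, a martingale and a remainder is the method of Ruppert \cite{Ruppert} and of Polyak and Juditsky \cite{PJ}. Tripuraneni, Flammarion, Bach and Jordan \cite{TFBJ} carry it to manifolds and to streaming PCA, with decreasing step sizes, by passing to a tangent space, averaging there and returning. Our proof follows the same plan. Pham, Rinaldo and Sarkar \cite{PRS} give a recent treatment of averaging for Oja's algorithm.

The tools are therefore known. Our contribution is to observe that for Gossip PCA one exact identity both confines the iterates and linearizes their average, so that no mixing estimate, stopping time or higher moment is needed.

\section{Proof of the Main Theorem}\label{sec:proof}

We normalize the iterates by $\ip{u}{x}$ instead of $\|x\|$. The reason is that $M/\lambda$ preserves this linear functional, so only the noise can change the normalization.

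Dividing all matrices by $\lambda$ changes neither $\hu^{(t)}$ nor $b_t$, so assume $\lambda=1$. Then $Mu=u$, $MP=PM$ and $\|M^jP\|_2\le l_2^j$. Put $\eta=9\theta/8$, and note that $\eta<1$.

\subsection{An exact recursion}

Whenever $\ip{u}{x^{(s)}}>0$, define $w_s$, $z_s\perp u$ and $e_{s+1}$ by
\[
w_s=\frac{x^{(s)}}{\ip{u}{x^{(s)}}}=u+z_s,\qquad e_{s+1}=(S^{(s+1)}-M)\,w_s .
\]
If $\|z_s\|\le2\ve$, then
\begin{equation}\label{eq:w}
1\le\|w_s\|=\sqrt{1+\|z_s\|^2}\le1+2\ve^2\le 9/8 .
\end{equation}

\begin{lemma}\label{lem:rec}
Almost surely, $\ip{u}{x^{(s)}}>0$ and $\|z_s\|\le2\ve$ for all $s\ge0$. Moreover, for $s\ge1$ we have $\|e_s\|\le\eta$ and
\begin{equation}\label{eq:rec}
\big(1+\ip{u}{e_s}\big)\,z_s=Mz_{s-1}+Pe_s .
\end{equation}
\end{lemma}

\begin{proof}
By {\sf A3}, $\ip{u}{x^{(0)}}\ge3/4$ and $\|Px^{(0)}\|\le\ve$, so $\|z_0\|\le4\ve/3$. Suppose that the claims hold at time $s-1$. Then $\|e_s\|\le\eta$ by {\sf A1} and \eqref{eq:w}. The vector $x^{(s)}$ is a positive multiple of
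\[
S^{(s)}w_{s-1}=\big(1+\ip{u}{e_s}\big)\,u+\big(Mz_{s-1}+Pe_s\big).
\]
The coefficient of $u$ is at least $1-\eta>0$, and the last bracket is orthogonal to $u$. This gives $\ip{u}{x^{(s)}}>0$ and \eqref{eq:rec}. Take norms in \eqref{eq:rec}, and use $\ve l_2=\ve-\theta$ and $2\ve\eta\le9\theta/16$:
\[
(1-\eta)\|z_s\|\le2\ve l_2+\eta=2\ve-\tfrac78\theta\le(1-\eta)\,2\ve .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:sum}

Let $\bar z=\frac1t\sum_{s=1}^tz_s$. By the lemma, $x^{(s)}/\|x^{(s)}\|=w_s/\|w_s\|$. Hence $\ip{u}{\bar y}>0$, which proves the first assertion. By \eqref{eq:w}, normalizing $w_s$ moves it by $\|w_s\|-1\le2\ve^2$, so $\|\bar y-(u+\bar z)\|\le2\ve^2$. Since $\|\bar y\|\le1\le\|u+\bar z\|$, normalizing $\bar y$ moves it by $1-\|\bar y\|\le2\ve^2$ as well. Therefore
\begin{equation}\label{eq:normalize}
\|\hu^{(t)}-u-\bar z\|\le4\ve^2 .
\end{equation}

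Iterating \eqref{eq:rec} gives $z_s=M^sz_0+\sum_{k=1}^sM^{s-k}P\big(e_k-\ip{u}{e_k}z_k\big)$. Averaging over $s$, we get
\begin{equation}\label{eq:three}
\bar z=\frac1t\sum_{s=1}^tM^sz_0\;-\;\frac1t\sum_{k=1}^t\ip{u}{e_k}A_kz_k\;+\;\frac1t\sum_{k=1}^tA_ke_k ,
\end{equation}
where the matrices $A_k=\sum_{j=0}^{t-k}M^jP$ are deterministic and satisfy $\|A_k\|_2\le1/g$.

The first term of \eqref{eq:three} differs from $b_t$ by at most
\[
\|z_0-Px^{(0)}\|=|1-\ip{u}{x^{(0)}}|\,\|z_0\|\le\tfrac43\ve^2 .
\]
The second has norm at most $\eta\cdot g^{-1}\cdot2\ve=\frac94\ve^2$. Call the third term $\xi$. As $4+\frac43+\frac94<8$, these bounds and \eqref{eq:normalize} give, almost surely,
\[
\|\hu^{(t)}-u-b_t\|\le\|\xi\|+8\ve^2 .
\]

The vector $w_{k-1}$ is determined by $S^{(1)},\dots,S^{(k-1)}$. By {\sf A2}, the vectors $A_ke_k$ are therefore martingale increments. They are orthogonal in $L^2$, so
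\[
\E\|\xi\|^2=\frac1{t^2}\sum_{k=1}^t\E\|A_ke_k\|^2\le\frac{\eta^2}{g^2t}=\frac1t\Big(\frac{9\ve}{8}\Big)^2 .
\]
Markov's inequality yields $\prob\{\|\xi\|>9\ve/(8\sqrt{t\delta})\}<\delta$, which proves \eqref{eq:main}. \qed

\section{Proof of the comparison results}\label{sec:technical}

\subsection{Proof of Corollary \ref{cor:KMO}}

For $\theta\le1/40$ we have $12\log^2(1/\theta)>128$. The right-hand side of \eqref{eq:main} is then at most $B/16$, term by term. So, with probability larger than $1-\delta$,
\[
\Big|\,\|\hu^{(t)}-u\|-\|b_t\|\,\Big|\le B/16 .
\]
This proves (b) and the first sentence of (a). By \eqref{eq:transient}, conditions (i), (ii) and (iii) give respectively
\[
\|b_t\|\le\frac{\ve}{\sqrt{2gt}}\le\frac{\sqrt{250}\,\ve}{\sqrt{t\delta}},\qquad
\|b_t\|\le\frac{\ve}{gt}\le\frac{16\,\ve}{\sqrt{t\delta}},\qquad
\|b_t\|\le\frac{20\,\ve}{\sqrt{2t}} .
\]
In each case $\|b_t\|\le16\ve/\sqrt{t\delta}\le\frac{16}{18}B<\frac{15}{16}B$. \qed

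\subsection{Proof of Proposition \ref{pro:counter}}

Assumption {\sf A3} holds, and $g\le10^{-3}$. Thus $l_2\ge0.999$, $1\le gt\le1.001$, $l_2^t\le e^{-1}$ and $t\delta\ge1000$. It follows that
\[
\|b_t\|=\frac{l_2(1-l_2^t)}{gt}\,\ve>0.63\,\ve,\qquad
B\le\Big(\frac{18}{\sqrt{1000}}+0.012\Big)\ve<0.59\,\ve .
\]
Since $\frac{17}{16}\cdot0.59<0.63$, Corollary \ref{cor:KMO}(b) applies. \qed

\end{document}
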